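# Every well-quasi-order is a countable union of better-quasi-orders, and every superatomic poset algebra is canonically well-generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Abraham, Bonnet and Kubiś that every well-quasi-order is a countable union of better-quasi-orders, in a stronger form proposed by Pouzet. We also prove that the space of initial segments of a poset is canonically Skula whenever it is scattered. This answers a second question of Pouzet and its generalization by Banakh, Bonnet and Kubiś. The proof rests on a formula for the Cantor–Bendixson rank of an initial segment. All results are in ZFC.

## 1. Introduction

### 1.1. The ABK conjecture

A quasi-order is a *well-quasi-order* (wqo) if every subset $D$ has a finite subset $F$ with $D\subseteq{\uparrow}F$. Nash-Williams [NW] introduced the smaller class of *better-quasi-orders* (bqos), which is closed under infinitary constructions. We need only two standard facts about it [M]:

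- Finite products of ordinals, ordered coordinatewise, are bqo.
- If $B$ is bqo and $f:Q\to B$ satisfies $f(x)\le f(y)\Rightarrow x\le y$, then $Q$ is bqo.

While studying poset Boolean algebras, Abraham, Bonnet and Kubiś [ABK] conjectured that *every wqo is a countable union of bqos*. This is known as the ABK conjecture. Pouzet asked whether the pieces can even be taken to be strengthenings of finite-dimensional posets [AP, §5]. A *strengthening* of an order is a larger order on the same set.

Two kinds of partial results were known. A theorem of Abraham [A] gives a decomposition into countably many chains when the rank of the tree of antichains is less than $\omega_1^2$. Abraham, Bonnet, Džamonja and Pouzet [ABDP] showed that the wqos satisfying the conjecture are closed under several operations, including lexicographic sums and Dress–Schiffels products.

**Theorem A.** *Every wqo $Q$, of cardinality $\kappa$, has a countable partition $Q=\bigsqcup_n Q_n$ with injections $c_n:Q_n\to\kappa^{d_n}$, where $d_n<\omega$, such that*
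$$c_n(x)\le c_n(y)\text{ coordinatewise}\quad\Longrightarrow\quad x\le y .$$
*In particular, the ABK conjecture holds and Pouzet's question has a positive answer.*

### 1.2. Canonical Skula spaces

Write $r(x)$ for the Cantor–Bendixson rank of a point of a compact scattered space. The space is *canonically Skula* [BBK] if there are clopen sets $U_x\ni x$ such that
$$y\in U_x\setminus\{x\}\quad\Longrightarrow\quad U_y\subseteq U_x\ \text{ and }\ r(y)<r(x).$$
Such a family is a *canonical selector*. Equivalently, the algebra of clopen sets is *canonically well-generated* in the sense of Bonnet and Rubin [BR]. Replacing "$r(y)<r(x)$" by "$x\notin U_y$" gives the strictly weaker notion of a *Skula space*.

For a poset $P$, let $\mathrm{IS}(P)\subseteq 2^P$ be the compact space of its initial segments. This is the Stone space of the poset algebra of $P$. Call $P$ *narrow* if it has no infinite antichain, and *order-scattered* if it contains no copy of $\mathbb Q$.

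Pouzet proved that $\mathrm{IS}(P)$ is scattered if and only if $P$ is narrow and order-scattered. Abraham, Bonnet, Kubiś and Rubin proved that it is then Skula. For both results see [ABKR, Theorem 1.3]. Canonical selectors were known in special cases, such as order-scattered chains [BBK, §4.1].

Pouzet asked whether $\mathrm{IS}(P)$ is canonically Skula for every wqo $P$. Banakh, Bonnet and Kubiś [BBK, §6] record this question and extend it to all narrow order-scattered posets. They list it as open even for well-founded posets of finite width.

**Theorem B.** *If $P$ is narrow and order-scattered, then $\mathrm{IS}(P)$ is canonically Skula. Equivalently, every superatomic poset algebra is canonically well-generated.*

Section 2 proves Theorem A. Sections 3–5 prove Theorem B and are independent of Section 2. Section 6 shows that natural stronger versions of both theorems are false. In particular, it answers negatively the questions in [BBK, §6] on whether all closed subspaces of $\mathrm{IS}(P)$ are canonically Skula.

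## 2. Proof of Theorem A

Fix any bijection $\ell:Q\to\kappa$. For $x\in Q$ put
$$D(x)=\{z\in Q:\ \ell(z)<\ell(x)\text{ and }z\not\le x\}.$$
Since $Q$ is wqo, we can fix a finite, possibly empty, list $x_1,\dots,x_k\in D(x)$ such that every element of $D(x)$ is $\ge$ some $x_i$.

By recursion on $\ell(x)$ we define a finite ordered rooted tree $\sigma(x)$ and a finite sequence $c(x)$ of ordinals. The root of $\sigma(x)$ has the subtrees $\sigma(x_1),\dots,\sigma(x_k)$, in this order, and
$$c(x)=(\ell(x))^\frown c(x_1)^\frown\cdots{}^\frown c(x_k).$$
The length of $c(x)$ is the number of nodes of $\sigma(x)$, and $c$ is injective. There are only countably many finite ordered trees. We take the fibres of $\sigma$ as the pieces $Q_n$, so it suffices to prove the following.

**Claim.** *If $\sigma(x)=\sigma(y)$ and $c(x)\le c(y)$ coordinatewise, then $x\le y$.*

We use induction on the size of the tree. The lists of $x$ and $y$ have the same length, and $\sigma(x_i)=\sigma(y_i)$ and $c(x_i)\le c(y_i)$ for each $i$. Hence $x_i\le y_i$ for each $i$.

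Suppose $x\not\le y$. Then $x\ne y$, so $\ell(x)<\ell(y)$ and $x\in D(y)$. Therefore $y_i\le x$ for some $i$. This gives $x_i\le x$, contradicting $x_i\in D(x)$. ∎

**Corollary 2.1.** *Let $Q$ be a wqo.*

1. *The poset $(\mathrm{IS}(Q),\subseteq)$ is a countable union of bqos.*
2. *If $Q$ embeds into some piece of each of its countable partitions, then $Q$ is bqo.*

*Proof.* For (1), write each initial segment as $Q\setminus{\uparrow}\{z_1,\dots,z_k\}$. This set is increasing in each $z_i$. Partition the initial segments according to $(\sigma(z_1),\dots,\sigma(z_k))$, and concatenate the sequences $c(z_i)$. Part (2), noted in [ABDP] as a consequence of the conjecture, is immediate. ∎

## 3. Directions

In Sections 3–5, $P$ is a nonempty narrow order-scattered poset, and $r(J)$ is the rank of $J$ in $\mathrm{IS}(P)$. The word *dually* refers to reversing the order and replacing each initial segment by its complement.

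### 3.1. Ranks

In a nonempty compact scattered space, the largest rank of a point exists and is attained only finitely often. It does not increase on passing to closed subspaces or continuous images. For a finite union of closed sets it is the maximum of their values. For a product of two spaces it is the natural sum $\oplus$ of their values (Telgársky [T]).

For $S\subseteq P$, let $R(S)$ be the largest rank of a point of $\mathrm{IS}(S)$. Restriction maps show that $R$ is monotone and that
$$R(S\cup S')\le R(S)\oplus R(S').\tag{1}$$
Equality holds in (1) if every element of $S$ is incomparable with every element of $S'$.

If $A\subseteq B$ are initial segments, the closed interval $[A,B]$ is homeomorphic to $\mathrm{IS}(B\setminus A)$. The *basic neighbourhoods* of $J$ are the clopen intervals $[{\downarrow}F,\,P\setminus{\uparrow}G]$, where $F\subseteq J$ and $G\subseteq P\setminus J$ are finite.

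### 3.2. Directions and tails

An *up-direction* is a nonempty upward directed initial segment $K$ with no largest element. Its *tails* are the sets $K\cap{\uparrow}p$ for $p\in K$. *Down-directions* and their tails are defined dually. The two kinds of directions are regarded as distinct objects. Tails are infinite and convex, and the intersection of two tails of a direction contains a third.

A direction $u$ *lies in* $S\subseteq P$ if $S$ contains a tail of $u$. For each initial segment $I$, a direction lies in exactly one of $I$ and $P\setminus I$. An up-direction $K$ lies in $I$ if and only if $K\subseteq I$. Convex sets are differences of initial segments, so a direction lying in a finite union of convex sets lies in one of them.

We use the following terms.

- A direction is *bounded in* $S$ if it lies in ${\downarrow}q$ for some $q\in S$.
- An up-direction $K$ is *active at* $J\in\mathrm{IS}(P)$ if $K\subseteq J$ and $K$ is not bounded in $J$. Active down-directions are defined dually; they lie in $P\setminus J$.
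- We write $u\ll v$ if some tail of $u$ is elementwise $\le$ some tail of $v$. This relation is irreflexive. For an up-direction $K$, the relation $u\ll K$ says exactly that $u$ is bounded in $K$.
- A *free family* is a finite set of directions, no two of which are related by $\ll$.
- The *weight* $w(u)$ is the least value of $R$ on a tail of $u$.

**Lemma 3.1.** *Let $J$ be an initial segment, and choose a tail of each up-direction active at $J$. Then $J$ is covered by finitely many of these tails together with ${\downarrow}F$, for some finite $F\subseteq J$.*

*Proof.* Otherwise some ultrafilter $\mathcal U$ on $P$ contains $J$, but contains no chosen tail and no set ${\downarrow}q$ with $q\in J$. Put $K=\{p:{\uparrow}p\in\mathcal U\}$. This is an initial segment contained in $J$.

If $K\notin\mathcal U$, we can recursively choose an infinite antichain in $J\setminus K$. So $K\in\mathcal U$. Then $K\cap{\uparrow}p\cap{\uparrow}p'\in\mathcal U$ for all $p,p'\in K$, and $K$ has no upper bound in $J$. Thus $K$ is an up-direction active at $J$ with all its tails in $\mathcal U$, a contradiction. ∎

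**Lemma 3.2.** *For every sufficiently small tail $T$ of an up-direction $K$, we have $R(T)=w(K)$ and $R(T\setminus{\uparrow}p)<w(K)$ for all $p\in K$. In particular $w(K)\ge1$.*

*Proof.* By monotonicity it suffices to find one such tail. Take a tail $T_0$ with $R(T_0)=w(K)$. Only finitely many proper initial segments of $T_0$ have rank $w(K)$ in $\mathrm{IS}(T_0)$. Since $T_0$ is directed, some $q\in T_0$ lies outside all of them. Take $q'>q$ in $K$ and put $T=K\cap{\uparrow}q'$. Then $R(T)=w(K)$.

For the inequality we may assume $p\ge q'$. Each member of the interval $[T_0\setminus{\uparrow}q',\,T_0\setminus{\uparrow}p]$ of $\mathrm{IS}(T_0)$ contains $q$ and omits $p$, so it has rank less than $w(K)$. This interval is homeomorphic to $\mathrm{IS}(T\setminus{\uparrow}p)$. ∎

### 3.3. A first system of neighbourhoods

**Lemma 3.3.** *There are basic neighbourhoods $V_J$ of the points $J\in\mathrm{IS}(P)$, and a point $a_u$ in each direction $u$, such that whenever $I\in V_J$:*

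1. *$V_I\subseteq V_J$;*
2. *if $K$ is an up-direction with $a_K\in J$ and $K\subseteq I$, then $K\subseteq J$; and dually.*

If $P$ is wqo, there are no down-directions and one can simply take $V_J=\{I:I\subseteq J\}$.

*Proof.* We use the following theorem of Abraham and Bonnet [AB]: the narrow order-scattered posets form the least class that contains the well-founded narrow posets and is closed under reversal, lexicographic sums and strengthening.

It follows that there is a tree of nonempty subsets of $P$, with root $P$ and no infinite branch, with these properties:

- The leaves are singletons, and every other node $t$ is partitioned by its children.
- The children of $t$ carry a partial order $<_t$, and $s<_ts'$ implies that $s$ is elementwise below $s'$.
- Each non-leaf $t$ is declared either *positive*, in which case $<_t$ is wqo, or *negative*, in which case its reverse is wqo.

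Indeed, a wqo has such a tree, and having one is preserved by the three operations. For a lexicographic sum, graft the trees of the summands onto the leaves of the tree of the index poset.

Fix a point $m_s\in s$ for each node $s$. Given $J$, define the *$J$-visited* nodes as follows. The root is visited. A child of a visited positive node is visited if it is minimal among all the children, or minimal among the children not contained in $J$. Negative nodes are treated dually. By König's lemma only finitely many nodes are visited. Call their points $m_s$ the *$J$-marks*, and let $V_J$ consist of the initial segments that agree with $J$ on all $J$-marks.

Call a node *split* if it meets both $J$ and $P\setminus J$. We make two observations.

(a) *Every split node is visited.* If a child of a positive node is split, then all smaller children are contained in $J$. The negative case is dual. Now use induction on depth.

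(b) *A visited node $t$ that meets $J$ contains a $J$-mark in $J$, and likewise for $P\setminus J$.* If $t$ is not split, use $m_t$. If $t$ is split and, say, positive, then some minimal child meets $J$, and some visited child is not contained in $J$. Apply well-founded induction to these children.

*Proof of (1).* Call a node *fixed* if all members of $V_I$ agree with $I$ on it. It suffices to show that every $J$-visited node $s$ is $I$-visited or fixed. We use induction on depth. Children of fixed nodes are fixed, so assume that the parent $t$ of $s$ is $I$-visited and, say, positive.

If $s$ is a minimal child, it is $I$-visited. Otherwise $s\not\subseteq J$, so $s\not\subseteq I$ by (b). Hence there is an $I$-visited child $s'\le_ts$ with $s'\not\subseteq I$. If $s'\ne s$, then by (b) all of $s$ is above an $I$-mark outside $I$, so $s$ is fixed.

*Proof of (2).* Given $K$, take an ultrafilter $\mathcal U$ containing its tails. It is nonprincipal. Descending the tree, we find a node $t\in\mathcal U$ with no child in $\mathcal U$. We can choose an infinite increasing sequence in $t\cap K$ whose terms belong to distinct children, so $t$ is positive. Choose $a_K\in t\cap K$.

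Suppose that $a_K\in J$ and $K\not\subseteq J$. Then $(t\cap K)\setminus J\in\mathcal U$. So $t$ is split, hence visited, and some $x\in K\setminus J$ belongs to an unvisited child of $t$. That child is above a visited child not contained in $J$. By (b), $x$ is above a $J$-mark outside $J$. Hence $x\notin I$, so $K\not\subseteq I$. ∎

For each up-direction $K$ we now fix a tail $T_K\subseteq{\uparrow}a_K$ as in Lemma 3.2, and dually for down-directions. Thus
$$R(T_K)=w(K),\qquad R(T_K\setminus{\uparrow}p)<w(K)\quad\text{for all }p\in K,\tag{2}$$
$$I\in V_J,\quad K\subseteq I,\quad T_K\cap J\ne\emptyset\quad\Longrightarrow\quad K\subseteq J.\tag{3}$$

## 4. The rank formula

For a finite set $\mathcal K$ of up-directions, define $h(\emptyset)=0$ and
$$h(\mathcal K)=\sup\bigl\{(h(\mathcal K\setminus\{K\})\oplus\beta)+1:\ K\text{ is }\subseteq\text{-maximal in }\mathcal K,\ \beta<w(K)\bigr\}.\tag{4}$$
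Define $h$ dually on finite sets of down-directions. For a mixed family, take the natural sum of the values on its two parts.

**Lemma 4.1.** *Let $\mathcal K$ be a free family.*

(a) *$R\bigl(\bigcup_{u\in\mathcal K}T_u\bigr)\le h(\mathcal K)$.*

(b) *If every member of $\mathcal K$ lies in $S$, then $R(S)\ge h(\mathcal K)$.*

*Consequently equality holds in (a), and $h$ is monotone and $\oplus$-subadditive on free families.*

*Proof.* Suppose an up-direction $K$ and a down-direction $\Phi$ are unrelated by $\ll$. Then they are disjoint, and $k\not\le\varphi$ for some $k\in K$ and $\varphi\in\Phi$. So the tails $K\cap{\uparrow}k$ and $\Phi\cap{\downarrow}\varphi$ are elementwise incomparable. By (1), its equality case and duality, we may therefore assume that $\mathcal K$ is a nonempty family of up-directions.

(a) We use induction on $|\mathcal K|$. Put $S=\bigcup_{K\in\mathcal K}T_K$. A proper initial segment of $S$ omits some $p\in T_K$ with $K$ maximal in $\mathcal K$. It thus belongs to the clopen set $\mathrm{IS}(S\setminus{\uparrow}p)$, and
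$$R(S\setminus{\uparrow}p)\le h(\mathcal K\setminus\{K\})\oplus R(T_K\setminus{\uparrow}p)<h(\mathcal K).$$
So all points of $\mathrm{IS}(S)$ other than $S$ have rank less than $h(\mathcal K)$. This proves (a).

(b) We use induction on the ordinal $\bigoplus_{K\in\mathcal K}\omega^{w(K)}$. We may assume $S\subseteq\bigcup\mathcal K$. Fix a maximal $K\in\mathcal K$ and $\beta<w(K)$, and put
$$\rho=h(\mathcal K\setminus\{K\}),\qquad A=\bigcup(\mathcal K\setminus\{K\}).$$
Let $F\subseteq S$ be finite and put $S'=S\setminus{\downarrow}F$. By freeness, all members of $\mathcal K$ lie in $S'$. We shall find $p\in S'$ with
$$R(S'\setminus{\uparrow}p)\ge\rho\oplus\beta.\tag{5}$$
Then every neighbourhood of the point $S$ in $\mathrm{IS}(S)$ contains another point of rank at least $\rho\oplus\beta$. So $R(S)>\rho\oplus\beta$, which suffices by (4).

*Step 1: choosing a tail.* Call an up-direction $B\subsetneq K$ *lateral* if it is not bounded in $K$. For a tail $T$ of $K$, let $d(T)$ be the least ordinal $d$ such that $w(B)<\omega^d$ for all lateral $B$ lying in $T$. Let
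$$b(T)=\sup\{R(T\cap{\downarrow}q)+1:q\in K\}.$$
Both functions are monotone in $T$. Choose a tail $T\subseteq (T_K\cap S')\setminus A$ at which both are least, and put $d=d(T)$.

*Step 2: splitting $\beta$.* Since $R(T)>\beta$, some $p_0\in T$ satisfies $R(T\setminus{\uparrow}p_0)\ge\beta$. Lemma 3.1, applied to $K\setminus{\uparrow}p_0$, gives
$$T\setminus{\uparrow}p_0\subseteq{\downarrow}q\cup T_{B_1}\cup\dots\cup T_{B_m}$$
with $q\in K$ and all $B_i$ lateral. Discard those $T_{B_i}$ that miss $T$. The remaining $B_i$ lie in $T$. Hence
$$\beta\le\mu\oplus\lambda,\qquad\text{where }\mu=R(T\cap{\downarrow}q)\text{ and }\lambda=\textstyle\bigoplus_iw(B_i)<\omega^d.$$

*Step 3: realizing $\rho\oplus\lambda$.* We find lateral $C_1,\dots,C_n$ lying in $T$ such that
$$\mathcal K'=(\mathcal K\setminus\{K\})\cup\{C_1,\dots,C_n\}$$
satisfies $h(\mathcal K')\ge\rho\oplus\lambda$. If $\lambda=0$, take $n=0$.

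Otherwise let $e<d$ be the leading exponent of $\lambda$. By minimality of $d$, a lateral direction of weight at least $\omega^e$ lies in every tail of $K$. Choose such directions successively, with $C_i$ lying in $T\setminus(C_1\cup\dots\cup C_{i-1})$. Each $C_i$ is maximal at the moment it is added. So (4) gives $h(\mathcal K')\ge\rho+\omega^e\cdot n$, which is at least $\rho\oplus\lambda$ for large $n$.

The family $\mathcal K'$ is free, because none of its members is bounded in $K$ and no $C_i$ is contained in $A$. Each $C_i$ lies in $T_K\setminus{\uparrow}x$ for $x\in K\setminus C_i$, so $w(C_i)<w(K)$ by (2). Hence the induction hypothesis applies to $\mathcal K'$.

*Step 4: adding $\mu$.* Put $A'=\bigcup\mathcal K'$, and take a tail $T'\subseteq T\setminus A'$ of $K$. Since $b(T')=b(T)$, there is $q'\in K$ such that $E=T'\cap{\downarrow}q'$ has $R(E)\ge\mu$. All members of $\mathcal K'$ lie in $D=(S'\cap A')\setminus{\downarrow}q'$, so $R(D)\ge\rho\oplus\lambda$.

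The sets $D$ and $E$ are elementwise incomparable. For $p\in T'$ with $p>q'$, both are contained in $S'\setminus{\uparrow}p$. Thus $R(S'\setminus{\uparrow}p)\ge\rho\oplus\lambda\oplus\mu$, which proves (5). ∎

For up-directions $B\subsetneq K$, say that $B$ is *negligible for* $K$ if $w(B)\oplus\beta<w(K)$ for all $\beta<w(K)$. Define this dually for down-directions. The relation is transitive.

**Lemma 4.2.**

(a) *If an up-direction $B\subsetneq K$ lies in $T_K$ and is not bounded in $K$, then $B$ is negligible for $K$.*

(b) *If $\mathcal K$ is free and $B\in\mathcal K$ is negligible for $K\in\mathcal K$, then $h(\mathcal K\setminus\{B\})=h(\mathcal K)$.*

*Proof.* (a) The family $\{B,K\}$ is free and both its members lie in $T_K$. So for $\beta<w(K)$ we have
$$w(B)\oplus\beta<h(\{B,K\})\le R(T_K)=w(K).$$

(b) We may assume that $\mathcal K$ consists of up-directions. We use induction on $|\mathcal K|$. Let $K'$ be maximal in $\mathcal K$, so that $K'\ne B$, and let $\beta<w(K')$. It suffices to show that $h(\mathcal K\setminus\{K'\})\oplus\beta<h(\mathcal K\setminus\{B\})$.

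If $K'\ne K$, this follows from (4), since $h(\mathcal K\setminus\{K'\})=h(\mathcal K\setminus\{K',B\})$ by induction. If $K'=K$, then
$$h(\mathcal K\setminus\{K\})\oplus\beta\le h(\mathcal K\setminus\{K,B\})\oplus(w(B)\oplus\beta)<h(\mathcal K\setminus\{B\}).\qquad∎$$

**Theorem 4.3 (rank formula).** *For every $J\in\mathrm{IS}(P)$,*
$$r(J)=\max\{h(\mathcal K):\mathcal K\text{ is a free family of directions active at }J\}.$$
*The maximum is attained by a family $\mathcal K$ with the following property:*

$(*)$ *if $u$ is active at $J$, then no member of $\mathcal K$ other than $u$ lies in $T_u$.*

*Proof.* A basic neighbourhood of $J$ is homeomorphic to $\mathrm{IS}(S)$ with $S=P\setminus({\downarrow}F\cup{\uparrow}G)$. Every active direction lies in $S$. So Lemma 4.1(b) gives the inequality $\ge$.

By Lemma 3.1 and its dual, we can choose $F$, $G$ and a finite set $\mathcal A$ of active directions such that $S\subseteq\bigcup_{u\in\mathcal A}T_u$. For $I$ in the corresponding neighbourhood, put
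$$\mathcal K(I)=\{u\in\mathcal A: T_u\text{ meets }I\triangle J\}.$$
This family is free. Indeed, the only possible relation between active directions is $K\ll\Phi$, with $K$ an up-direction and $\Phi$ a down-direction. If both belong to $\mathcal K(I)$, then $K$ lies in $P\setminus I$ and $\Phi$ lies in $I$, which rules this out.

The neighbourhood is therefore covered by the finitely many closed sets
$$Z_{\mathcal K}=\Bigl\{I: I\triangle J\subseteq\bigcup_{u\in\mathcal K}T_u\Bigr\},\qquad\mathcal K\subseteq\mathcal A\text{ free}.$$
Restriction embeds $Z_{\mathcal K}$ in $\mathrm{IS}(\bigcup_{u\in\mathcal K}T_u)$. By Lemma 4.1(a), $r(J)\le h(\mathcal K)$ for some free $\mathcal K\subseteq\mathcal A$. This proves the formula. By monotonicity we may take $\mathcal K$ to be a maximal free subset of $\mathcal A$.

Suppose $B\in\mathcal K$ lies in $T_u$ for some active $u\neq B$. By duality assume that $u$ is an up-direction; then so is $B$. The direction $u$ lies in $T_K$ for some up-direction $K\in\mathcal A$. By Lemma 4.2(a) and transitivity, $B$ is negligible for $K$. Since $K\ll\Phi$ would imply $B\ll\Phi$, the family $\mathcal K\cup\{K\}$ is free. Hence $K\in\mathcal K$.

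So every member of $\mathcal K$ that violates $(*)$ is negligible for another member. Delete all members that are negligible for another member. By transitivity, each of them is negligible for a member that remains. By Lemma 4.2(b), the value of $h$ does not change. ∎

## 5. Proof of Theorem B

We shrink $V_J$ so as to exclude the configurations of directions that could give another point too large a rank. We must show that finitely many conditions suffice, and that every point of the new neighbourhood inherits them.

Fix a well-ordering $\prec$ of the set $P$. Call $q$ a *record bound* of a direction $u$ if $u$ lies in ${\downarrow}q$, but lies in no ${\downarrow}q'$ with $q'<q$ and $q'\prec q$. If $u$ is bounded in an initial segment $J$, then it has a record bound in $J$: take the $\prec$-least $q\in J$ such that $u$ lies in ${\downarrow}q$.

For a family $\mathcal B$ and an up-direction $K$, write $\mathcal B_K=\{u\in\mathcal B:u\ll K\}$.

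**Definition.** A free family $\mathcal B$ is *$J$-rigid* if all its members are bounded in $J$, and
$$h(\mathcal B_K)\ge w(K)$$
for every up-direction $K\subseteq J$ such that some member of $\mathcal B$ other than $K$ lies in $T_K$.

Let $L(J)$ be the set of $q\in J$ satisfying at least one of the following conditions:

(i) $q\notin T_K$ for every up-direction $K\subseteq J$;

(ii) $q$ is a record bound of a member of a $J$-rigid family.

Define $L^*(J)\subseteq P\setminus J$ dually, and put
$$U_J=\{I\in V_J:\ L(J)\subseteq I\text{ and }L^*(J)\cap I=\emptyset\}.$$
Clearly $J\in U_J$. By (ii),
$$I\in U_J\quad\Longrightarrow\quad\text{every member of every }J\text{-rigid family is bounded in }I.\tag{6}$$
The next three lemmas show that $(U_J)$ is a canonical selector.

**Lemma 5.1.** *$U_J$ is a basic neighbourhood of $J$.*

*Proof.* We show that $L(J)$ contains no infinite strictly increasing sequence. Then each of its elements is below a maximal one, and there are finitely many maximal ones because $P$ is narrow. Together with the dual statement, this proves the lemma.

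Suppose $q_0<q_1<\cdots$ belong to $L(J)$. Passing to a subsequence, assume also $q_0\prec q_1\prec\cdots$. The set $K_0=\bigcup_n{\downarrow}q_n$ is an up-direction contained in $J$, and $T_{K_0}$ contains all but finitely many $q_n$. So we may assume that each $q_n$ is a record bound of some $u_n\in\mathcal B^n$, where $\mathcal B^n$ is $J$-rigid.

For $m<n$, the direction $u_n$ does not lie in ${\downarrow}q_m$. Hence the $u_n$ are distinct, and for each $q\in K_0$ only finitely many of them lie in ${\downarrow}q$.

Fix a nonprincipal ultrafilter on $\omega$, to which "almost all" will refer. Call an up-direction $K\subseteq K_0$ a *limit* if, for every tail $T$ of $K$, for almost all $n$ some member of $\mathcal B^n$ other than $K$ lies in $T$. Applying Lemma 3.1 to tails that witness failure to be a limit, we obtain:

$(\dagger)$ If an initial segment $H\subseteq K_0$ contains no limit, then there are a finite $F\subseteq H$ and a finite set $\mathcal E$ of directions such that, for almost all $n$, every member of $\mathcal B^n$ lying in $H$ either belongs to $\mathcal E$ or lies in ${\downarrow}F$.

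The directions $u_n$ show that this conclusion fails for $H=K_0$. So limits exist.

No limit is bounded in another limit. Otherwise, for some $q$ and $n$, the family $\mathcal B^n$ would have a member lying in ${\downarrow}q$ and a member lying in ${\uparrow}q$, contrary to freeness.

It follows that there is no infinite sequence $K_1\supsetneq K_2\supsetneq\cdots$ of limits. Given one, we could choose
$$x_i\in K_i\setminus(K_{i+1}\cup{\downarrow}x_1\cup\dots\cup{\downarrow}x_{i-1}),$$
and these points would form an infinite antichain.

So there is a $\subseteq$-minimal limit $K$. Apply $(\dagger)$ to $H=K\setminus T_K$, obtaining $F$ and $\mathcal E$. Choose $q\in T_K$ above $F$ such that every member of $\mathcal E$ that is bounded in $K$ lies in ${\downarrow}q$. Fix $n$ such that the conclusion of $(\dagger)$ holds for $\mathcal B=\mathcal B^n$, and some member of $\mathcal B$ other than $K$ lies in $K\cap{\uparrow}q$. Rigidity gives $h(\mathcal B_K)\ge w(K)$.

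By freeness, no member of $\mathcal B$ lies in ${\downarrow}q$. Hence no member of $\mathcal B_K$ lies in $H$, so all members of $\mathcal B_K$ lie in $T_K$. They are finitely many and bounded in $K$, so they all lie in $T_K\setminus{\uparrow}p$ for some $p\in K$. Lemma 4.1(b) and (2) now give $h(\mathcal B_K)<w(K)$, a contradiction. ∎

**Lemma 5.2.** *If $I\in U_J$, then $U_I\subseteq U_J$.*

*Proof.* We have $V_I\subseteq V_J$, so by duality it suffices to show $L(J)\subseteq L(I)$. Let $q\in L(J)$. Then $q\in I$.

Suppose $q$ satisfies (i) for $J$. If $q\in T_K$ for an up-direction $K\subseteq I$, then $K\subseteq J$ by (3), a contradiction. So $q$ satisfies (i) for $I$.

For (ii), we show that every $J$-rigid family $\mathcal B$ is $I$-rigid. Its members are bounded in $I$ by (6). Suppose one of them lies in $T_K$, where $K\subseteq I$. That member also lies in $J$, so $T_K$ meets $J$. By (3), $K\subseteq J$. So each inequality required for $I$-rigidity is already required for $J$-rigidity. ∎

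**Lemma 5.3.** *$J$ is the only point of largest rank in $U_J$.*

*Proof.* Let $I\in U_J$ have the largest rank. By Theorem 4.3, choose a free family $\mathcal K$ of directions active at $I$ that has $h(\mathcal K)=r(I)$ and satisfies $(*)$ for $I$. We first show:
$$\text{if }K\subseteq J\text{ is an up-direction and }K\not\subseteq I,\text{ then }h(\mathcal K_K)\ge w(K).\tag{7}$$

Put $I'=I\cup K$ and $\mathcal K'=(\mathcal K\setminus\mathcal K_K)\cup\{K\}$. Since $U_J$ is a basic neighbourhood of $J$ and $K\subseteq J$, we have $I'\in U_J$.

Every member of $\mathcal K'$ is active at $I'$. Its up-directions are bounded neither in $I$ nor in $K$. Its down-directions are disjoint from $I$ and from $K$, and have no lower bound outside $I$.

The family $\mathcal K'$ is free. The only relation left to exclude is $K\ll u$ with $u\in\mathcal K$. It would put an element of $K\setminus I$ below a whole tail of $u$. This is impossible for either kind of direction active at $I$.

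Finally, $K$ is maximal among the up-directions of $\mathcal K'$, since the others are contained in $I$. If $h(\mathcal K_K)<w(K)$, then Theorem 4.3, (4) and subadditivity give
$$r(I')\ge h(\mathcal K')>h(\mathcal K\setminus\mathcal K_K)\oplus h(\mathcal K_K)\ge h(\mathcal K)=r(I).$$
This contradicts the choice of $I$, and proves (7).

Now let $\mathcal B$ consist of the members of $\mathcal K$ that are bounded in $J$. For every up-direction $K\subseteq J$ we have $\mathcal B_K=\mathcal K_K$.

We claim that $\mathcal B$ is $J$-rigid. Let $K\subseteq J$ be an up-direction, and let $v\in\mathcal B\setminus\{K\}$ lie in $T_K$. Suppose $K\subseteq I$. Then $v$, being active at $I$, is an up-direction contained in $K$. So $K$ is active at $I$ too, contradicting $(*)$. Hence $K\not\subseteq I$, and (7) proves the claim.

By (6), the members of $\mathcal B$ are bounded in $I$. No direction active at $I$ is bounded in $I$, so $\mathcal B=\emptyset$. Since weights are positive, (7) now shows that every up-direction contained in $J$ is contained in $I$.

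By (i), each point of $J$ belongs to such a direction or to $L(J)$. Hence $J\subseteq I$. Dually $I\subseteq J$, so $I=J$. ∎

This completes the proof of Theorem B.

## 6. Two counterexamples

In Theorem A, the pieces cannot be required to be finite-dimensional themselves.

**Proposition 6.1.** *There is a bqo that is not a countable union of finite-dimensional subposets.*

*Proof.* Let $\kappa=\beth_3^+$. For $a<b<c<d<\kappa$, put
$$x(a,b,c,d)={\downarrow}(a,d)\cup{\downarrow}(b,c)\subseteq\kappa^2.$$
Ordered by inclusion, these sets form a monotone image of a subset of $\kappa^4$, hence a bqo.

Consider a countable partition of this bqo. By the Erdős–Rado theorem, there is a subset of $\kappa$ of order type $\omega$ all of whose quadruples give elements of one piece. Identify this subset with $\omega$. For $1\le i\le n$, put
$$y_i=x(i,\,n+1,\,n+2,\,3n+3-i),\qquad z_i=x(i-1,\,n+1,\,3n+2-i,\,3n+3).$$
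Then $y_i\subseteq z_j$ if and only if $i\ne j$. A linear extension can put $z_i$ below $y_i$ for at most one $i$. So the piece has dimension at least $n$, for every $n$. ∎

Bonnet and Rubin showed that a continuous image of $(\omega_1+1)^2$ need not even be Skula; see [BBK, §5.2]. So Theorem B does not extend to continuous images. Adapting the closure argument given there, we show that it does not extend to closed subspaces either.

**Proposition 6.2.** *There is a well-founded poset $P$ of width $3$ such that $\mathrm{IS}(P)$ has a closed subspace that is not canonically Skula.*

*Proof.* Let $P$ be the disjoint union of three copies of $\omega_1$, so that $\mathrm{IS}(P)\cong(\omega_1+1)^3$. Consider the closed subspace
$$X=\{(\alpha,\beta,\gamma):\gamma=\omega_1\text{ or }\alpha=\beta\}.$$
For $\alpha<\omega_1$, put $e_\alpha=(\alpha,\omega_1,\omega_1)$ and $d_\alpha=(\alpha,\alpha,\omega_1)$.

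Near $e_\alpha$, the space $X$ coincides with the face $\gamma=\omega_1$. So $r(e_\alpha)$ is the rank of $(\alpha,\omega_1)$ in $(\omega_1+1)^2$. The embedding $(\xi,\gamma)\mapsto(\xi,\xi,\gamma)$ of $(\omega_1+1)^2$ into $X$ sends $(\alpha,\omega_1)$ to $d_\alpha$. Hence $r(d_\alpha)\ge r(e_\alpha)$ in $X$.

Suppose $(U_x)$ is a canonical selector for $X$. Choose $g(\alpha)<\omega_1$ such that $(\alpha,\beta,\omega_1)\in U_{e_\alpha}$ for all $\beta\ge g(\alpha)$. Let $\delta$ be a countable limit ordinal closed under $g$. For all sufficiently large $\alpha<\delta$ we have $e_\alpha\in U_{e_\delta}$, and therefore
$$(\alpha,\delta,\omega_1)\in U_{e_\alpha}\subseteq U_{e_\delta}.$$
Since $U_{e_\delta}$ is closed, it contains $d_\delta$. This contradicts $r(d_\delta)\ge r(e_\delta)$. ∎

The paper [ABK] also conjectures that the poset algebra of every wqo is generated by a bqo sublattice. We do not settle that conjecture here.

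## References

[A] U. Abraham, *A note on Dilworth's theorem in the infinite case*, Order 4 (1987), 107–125.

[AB] U. Abraham and R. Bonnet, *Hausdorff's theorem for posets that satisfy the finite antichain property*, Fund. Math. 159 (1999), 51–69.

[ABDP] U. Abraham, R. Bonnet, M. Džamonja and M. Pouzet, *On the ABK Conjecture, alpha-well quasi orders and Dress–Schiffels product*, arXiv:2303.11451.

[ABK] U. Abraham, R. Bonnet and W. Kubiś, *Poset algebras over well quasi-ordered posets*, Algebra Universalis 58 (2008); arXiv:math/0702585.

[ABKR] U. Abraham, R. Bonnet, W. Kubiś and M. Rubin, *On poset Boolean algebras*, Order 20 (2003), 265–290.

[AP] R. Assous and M. Pouzet, *Jónsson posets*, arXiv:1712.09442.

[BBK] T. Banakh, R. Bonnet and W. Kubiś, *Vietoris hyperspaces of scattered Priestley spaces*, arXiv:2007.12890.

[BR] R. Bonnet and M. Rubin, *On well-generated Boolean algebras*, Ann. Pure Appl. Logic 105 (2000), 1–50.

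[M] E. C. Milner, *Basic wqo- and bqo-theory*, in: Graphs and Order, Reidel, 1985, 487–502.

[NW] C. St. J. A. Nash-Williams, *On well-quasi-ordering infinite trees*, Proc. Cambridge Philos. Soc. 61 (1965), 697–720.

[T] R. Telgársky, *Derivatives of Cartesian product and dispersed spaces*, Colloq. Math. 19 (1968), 59–66.
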